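\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\titleformat{\section}{\Large}{\thesection}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
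\DeclareMathOperator{\Pic}{Pic}

\title{\Large\textbf{On good complexifications with torus symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
\emph{Totaro asked whether a closed manifold has a good complexification exactly when it has a metric of nonnegative sectional curvature. We prove the equivariant form of this statement for projective toric manifolds, moment-angle manifolds and their partial quotients. For a $2n$-manifold with an equivariant good complexification and $3$-independent isotropy weights, we prove the sharp bound $2^n$ on the sum of the Betti numbers. Both results come from one obstruction: on a simply connected manifold with such a complexification, the fixed submanifolds of codimension two intersect according to a matroid.}
\end{abstract}

\section{Introduction}

\subsection{Good complexifications.}
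By the theorem of Nash and Tognoli, every closed smooth manifold $M$ is the real locus of a smooth affine real variety $U$. One calls $U$ a \emph{good complexification} of $M$ if the inclusion $U(\RR)\subset U(\CC)$ is a homotopy equivalence. The affine quadric $\sum x_i^2=1$ is the basic example.

Kulkarni \cite{Kul} showed that a manifold with a good complexification has nonnegative Euler characteristic. Totaro \cite{Tot} added that its odd Betti numbers vanish when the Euler characteristic is positive. He also constructed good complexifications of many nonnegatively curved manifolds, including all biquotients, and raised the following question.

\begin{question}[Totaro]\label{q:totaro}
Does a closed manifold have a good complexification if and only if it carries a Riemannian metric of nonnegative sectional curvature?
\end{question}

Together with the conjectures of Bott and Gromov on nonnegative curvature, this predicts two properties of a simply connected $d$-manifold with a good complexification. It should be \emph{rationally elliptic}, meaning that $\pi_*(M)\otimes\QQ$ is finite dimensional, and its Betti numbers should sum to at most $2^d$.

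Later work has concentrated on the fundamental group. Biswas and Mj \cite{BM} studied the three-dimensional case, and Biswas, Mj and Parameswaran \cite{BMP} proved an analogue of the Cheeger--Gromoll splitting theorem. None of the obstructions above says anything about a simply connected manifold with cohomology only in even degrees, such as a toric manifold.

We obtain obstructions for such manifolds in the presence of symmetry. Let a compact torus $T$ act on $M$. A good complexification $U$ is \emph{equivariant} if $T$, viewed as a real algebraic group, acts on $U$ and induces the given action on $U(\RR)=M$. All our obstructions use this hypothesis, so we do not settle Question \ref{q:totaro} in its non-equivariant form.

\subsection{The toric case.}
Let $P$ be a simple polytope with $m$ facets and let $\mathcal Z_P$ be its moment-angle manifold. The torus $T^m$ acts on $\mathcal Z_P$ with orbit space $P$, see \cite[Chapter 6]{BP}. If a subtorus $K\subset T^m$ acts freely, then $\mathcal Z_P/K$ is a closed simply connected manifold with an action of $T^m/K$. Every smooth projective toric variety is of this form, and so is every quasitoric manifold with its canonical smooth structure. For these manifolds, the equivariant version of Question \ref{q:totaro} has a positive answer.

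\begin{theorem}\label{thm:toric}
Let $M=\mathcal Z_P/K$, with its action of $T=T^m/K$. The following are equivalent.
\begin{enumerate}
\item\label{it:good} The manifold $M$ has an equivariant good complexification.
\item\label{it:product} The polytope $P$ is combinatorially a product of simplices.
\item\label{it:curv} The manifold $M$ has a $T$-invariant metric of nonnegative sectional curvature.
\item\label{it:ell} The manifold $M$ is rationally elliptic.
\end{enumerate}
\end{theorem}

The new implication is \ref{it:good} $\Rightarrow$ \ref{it:product}. It shows, for instance, that the blow-up of $\mathbb P^2(\CC)$ at two points has no $T^2$-equivariant good complexification.

\subsection{Betti numbers and rational ellipticity.}
Our second result allows tori of rank three in any dimension. We call an action of $T$ on $M$ \emph{$3$-independent} if $M^T$ is finite and non-empty and, at each fixed point, every collection of at most three weights of the tangent representation is linearly independent.

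\begin{theorem}\label{thm:betti}
Let $M$ be a closed connected orientable manifold of dimension $2n$ with a $3$-independent torus action. If $M$ has an equivariant good complexification, then
\[
\dim \HH^*(M,\QQ)\le 2^n.
\]
\end{theorem}

Equality holds for $(S^2)^n$. The theorem applies to every \emph{torus manifold}, that is, to every closed connected orientable $2n$-manifold with an effective action of $T^n$ that has a fixed point. For these we can say more.

\begin{corollary}\label{cor:elliptic}
Let $M$ be a simply connected torus manifold with torsion-free homology. If $M$ has an equivariant good complexification, then $M$ is rationally elliptic. Moreover, $M$ is homeomorphic to the quotient of a product of spheres by a free linear torus action, and hence to a nonnegatively curved manifold.
\end{corollary}

The Riemannian counterparts of these results are due to Wiemeler \cite{Wie} for torus manifolds and to Goertsches and Wiemeler \cite{GW} for smaller tori. There, curvature is used to show that a two-dimensional face of the orbit space has at most four vertices. We follow their strategy of reducing to such faces, and replace the curvature argument by Hodge theory.

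\subsection{The matroid of a torus action.}
A \emph{characteristic submanifold} of a $T$-manifold $M$ is a connected component of codimension two of the fixed set of a circle in $T$. The following theorem underlies the results above. It makes no assumption on the rank of $T$ or on its fixed points.

\begin{theorem}\label{thm:matroid}
Let $M$ be a closed connected $T$-manifold with $\HH^1(M,\QQ)=0$ that has an equivariant good complexification. Let $N_1,\dots,N_m$ be distinct characteristic submanifolds of $M$.
\begin{enumerate}
\item\label{it:matroid} The subsets $I\subset\{1,\dots,m\}$ with $\bigcap_{i\in I}N_i\neq\emptyset$ are the independent sets of a matroid.
\item\label{it:three} No three of the $N_i$ are pairwise disjoint.
\end{enumerate}
\end{theorem}

To prove this, we attach to each $N_i$ an invariant regular function $f_i$ on the complexification. We then show that a family of the $N_i$ has a common point exactly when the corresponding functions are algebraically independent. The use of logarithmic forms to pass from a vanishing in cohomology to algebraic dependence goes back to the Castelnuovo--de Franchis theorem. Its closest precedent here is the classification of quasi-projective right-angled Artin groups by Dimca, Papadima and Suciu \cite{DPS}. In metric geometry, the analogue of Theorem \ref{thm:matroid} is W\"orner's description of the boundary strata of a nonnegatively curved Alexandrov space \cite{Wor}.

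\subsection{Organization of the paper.}
Section \ref{sec:prelim} contains notation and two lemmas. In Section \ref{sec:matroid}, we construct the functions $f_i$ and prove Theorem \ref{thm:matroid}. We deduce Theorem \ref{thm:toric} in Section \ref{sec:toric}. Section \ref{sec:betti} contains the proofs of Theorem \ref{thm:betti} and Corollary \ref{cor:elliptic}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Real varieties and tori.}
For a real variety $U$, we write $\sigma$ for complex conjugation on $U(\CC)$. We identify a compact torus $T$ of rank $r$ with the real algebraic group of which it is the real locus. Thus $T(\CC)=(\CC^*)^r$ and $\sigma(t)=\bar t^{\,-1}$.

We work with a rational version of goodness, which passes to fixed loci.

\begin{definition}
A smooth affine real variety $U$ is \emph{$\QQ$-good} if $U(\RR)$ is compact and the restriction map $\HH^*(U(\CC),\QQ)\to \HH^*(U(\RR),\QQ)$ is an isomorphism.
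\end{definition}

If $U$ is $\QQ$-good, then $\sigma$ acts trivially on $\HH^*(U(\CC),\QQ)$. The connected components of $U$, of $U(\CC)$ and of $U(\RR)$ are in natural bijection, and each component of $U$ is $\QQ$-good.

\begin{lemma}\label{lem:fixed}
Let $T$ act on a $\QQ$-good variety $U$ and let $S\subset T$ be a subtorus. Then $U^S$ is $\QQ$-good.
\end{lemma}

\begin{proof}
By induction we may assume that $S$ is a circle. The closed subscheme $U^S$ is smooth. Since $S$ is Zariski dense in $S(\CC)$, its real and complex points are $U(\RR)^S$ and $U(\CC)^S$. The inclusion $U(\RR)\subset U(\CC)$ induces an isomorphism on rational $S$-equivariant cohomology. Both spaces are manifolds with finitely many orbit types, because $U$ embeds in a representation. By Borel's localization theorem, the map
\[
\HH^*(U(\CC)^S,\QQ)\otimes\QQ[t,t^{-1}]\longrightarrow \HH^*(U(\RR)^S,\QQ)\otimes\QQ[t,t^{-1}]
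\]
is an isomorphism. This map is the restriction map tensored with the identity.
\end{proof}

\subsection{Hodge theory.}
Let $U$ be a smooth affine real variety. Let $X$ be a smooth projective compactification of $U_\CC$ whose boundary $\partial$ is a simple normal crossing divisor. By Deligne \cite[\S3.2]{Del}, global logarithmic forms on $X$ are closed, and the natural map
\begin{equation}\label{eq:deligne}
\HH^0(X,\Omega_X^s(\log\partial))\longrightarrow \HH^s(U(\CC),\CC)
\end{equation}
is injective for every $s$. We also use that $\HH^k(U(\CC),\QQ)$ has weights at least $k$, and that $\HH^k_c(U(\CC),\QQ)$ has weights at most $k$.

The next lemma is Totaro's theorem on odd Betti numbers \cite{Tot}. We include a proof because we need it for $\QQ$-good varieties.

\begin{lemma}\label{lem:odd}
Let $U$ be connected and $\QQ$-good. If $M=U(\RR)$ is orientable and $\chi(M)\neq0$, then $\HH^k(M,\QQ)=0$ for all odd $k$.
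\end{lemma}

\begin{proof}
Put $d=\dim M$ and $\HH^k=\HH^k(U(\CC),\QQ)$. The Poincar\'e dual of $M$ lies in $\HH^d_c(U(\CC),\QQ)$. Its restriction to $M$ is the Euler class of the normal bundle, which has degree $\pm\chi(M)\ne0$. So the one-dimensional space $\HH^d$ is a quotient of $\HH^d_c(U(\CC),\QQ)$, and it is therefore pure of weight $d$. The cup product $\HH^k\otimes \HH^{d-k}\to \HH^d$ is a perfect pairing of mixed Hodge structures. It follows that $\HH^k$ is pure of weight $k$. The $\CC$-linear map $\sigma^*$ exchanges $\HH^{p,q}$ and $\HH^{q,p}$. As it is the identity, $\HH^{p,q}=0$ for $p\neq q$.
\end{proof}

\section{Intersections of characteristic submanifolds}\label{sec:matroid}

In this section we prove Theorem \ref{thm:matroid}. We fix a connected $\QQ$-good variety $U$ with an action of $T$, and write $M=U(\RR)$.

\subsection{Characteristic systems.}
For the induction, we need to allow disconnected and empty submanifolds.

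\begin{definition}
A \emph{characteristic system} on $M$ is a sequence $N_1,\dots,N_s$ of submanifolds, together with circles $S_i\subset T$, such that $N_i$ is a possibly empty union of components of codimension two of $M^{S_i}$, and no two of the $N_i$ have a component in common.
\end{definition}

\begin{lemma}\label{lem:restrict}
Let $N_1,\dots,N_s$ be a characteristic system and let $V$ be a component of $N_i$. Then the sets $N_j\cap V$, for $j\neq i$, form a characteristic system on $V$.
\end{lemma}

\begin{proof}
Choose an invariant metric on $M$. For $x\in N_j$, let $L_j\subset T_xM$ be the normal plane of $N_j$. It is the orthogonal complement of the subspace fixed by $S_j$.

Suppose that $x\in N_j\cap N_k$ with $j\neq k$. Since $T$ is abelian, $S_k$ preserves $L_j$. If it acted non-trivially on $L_j$, we would have $L_j=L_k$. The closed totally geodesic submanifolds $N_j$ and $N_k$ would then share their component through $x$, which is excluded. Hence $L_j$ and $L_k$ are orthogonal.

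Now $N_j\cap V$ is a union of components of $V^{S_j}$. By the above, its normal space in $V$ at a point $x$ is the plane $L_j$, and these planes are different for different $j$.
\end{proof}

\subsection{Defining functions.}
Let $S\subset T$ be a circle and let $N$ be a union of components of codimension two of $M^S$. By Lemma \ref{lem:fixed}, there is a unique union $U_N$ of components of $U^S$ with real locus $N$. Identify $S(\CC)$ with $\CC^*$ and put
\[
Z_N^{\pm}=\Bigl\{x\in U(\CC)\ \Big|\ \lim_{t\to0}t^{\pm1}\cdot x\text{ exists and lies in }U_N(\CC)\Bigr\},\qquad Z_N=Z_N^+\cup Z_N^-.
\]
These sets are $T$-invariant. They are Zariski closed because $U$ is affine.

At a point of $N$, the normal representation of $U_N$ is the complexification of a non-trivial real representation of $S$ of dimension two. So it has one positive and one negative weight, and the same holds along all of $U_N(\CC)$. By the theorem of Bia{\l}ynicki-Birula \cite{BB}, the limit maps $Z_N^\pm\to U_N(\CC)$ are bundles of affine lines. In particular, $Z_N^+$ and $Z_N^-$ are smooth divisors.

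Conjugation exchanges $Z_N^+$ and $Z_N^-$. Since $U$ contains no complete curve, we have $Z_N^+\cap Z_N^-=U_N(\CC)$. If $D$ is an irreducible component of $Z_N$, then $D\cap M$ is therefore a single component of $N$. Consequently, for a characteristic system, the divisors $Z_{N_1},\dots,Z_{N_s}$ have no irreducible component in common.

\begin{definition}
A \emph{defining function} of $N$ is a $T$-invariant function $f\in\RR[U]$ that is nonnegative on $M$ and whose zero set in $U(\CC)$ is $Z_N$.
\end{definition}

The zero set of such a function in $M$ is $N$.

\begin{lemma}\label{lem:exist}
If $\HH^1(M,\QQ)=0$, then $N$ has a defining function.
\end{lemma}

\begin{proof}
The line bundle $\mathcal O(Z_N^-)$ is the complex conjugate of $\sigma^*\mathcal O(Z_N^+)$. Since $\sigma^*$ is the identity on rational cohomology, we get
\[
[Z_N]=[Z_N^+]-\sigma^*[Z_N^+]=0\quad\text{in }\HH^2(U(\CC),\QQ).
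\]
Let $(X,\partial)$ be a compactification as in Section \ref{sec:prelim}. The kernel of $\HH^2(X,\QQ)\to \HH^2(U(\CC),\QQ)$ is spanned by the components of $\partial$. The group $\HH^1(X,\QQ)$ injects into $\HH^1(U(\CC),\QQ)=0$, so $\Pic(X)\otimes\QQ$ injects into $\HH^2(X,\QQ)$. Hence a positive multiple of the closure of $Z_N$ is linearly equivalent to a divisor supported on $\partial$. In other words, a positive multiple of $Z_N$ is the divisor of some $g\in\CC[U]$.

Let $\bar g$ be the Galois conjugate of $g$ and put $f=g\bar g\in\RR[U]$. Then $f\geq0$ on $M$, and the divisor of $f$ is a positive multiple of $Z_N$. By \eqref{eq:deligne}, every unit $u\in\CC[U]$ satisfies $\dlog u=0$ and is thus constant. So $T$ acts on $f$ through a character. This character takes positive real values, and it is trivial because $T$ is compact.
\end{proof}

\subsection{Logarithmic forms.}
The following proposition is the main step. It does not assume that $\HH^1(M,\QQ)$ vanishes, which is what allows us to argue by induction.

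\begin{proposition}\label{prop:forms}
Let $N_1,\dots,N_s$ be a characteristic system on $M$ with defining functions $f_1,\dots,f_s$, and put
\[
\omega=\dlog f_1\wedge\dots\wedge\dlog f_s.
\]
Then $\omega\neq0$ if and only if $N_1\cap\dots\cap N_s\neq\emptyset$.
\end{proposition}

\begin{proof}
We use induction on $s$, for all $U$ at once. For $s=0$, we have $\omega=1$ and the intersection is $M$. Let $s\geq1$.

\medskip\noindent
\textbf{Step 1:} \emph{The form $\omega$ has a pole in $U_\CC$ if and only if $N_1\cap\dots\cap N_s\neq\emptyset$.}

\medskip
Let $D$ be an irreducible component of $Z_{N_i}$. Let $V=D\cap M$ be the corresponding component of $N_i$, and let $p\colon D\to U_V(\CC)$ be the limit map. The variety $U_V$ is connected, $T$-invariant and $\QQ$-good.

For $j\neq i$, the intersection $U_{N_j}\cap U_V$ is a union of components of $(U_V)^{S_j}$, and its real locus is $N_j\cap V$. As $U_V$ is closed and invariant, $Z_{N_j}\cap U_V(\CC)$ is the divisor in $U_V(\CC)$ attached to $N_j\cap V$. So the functions $f_j|_{U_V}$ are defining functions for the characteristic system of Lemma \ref{lem:restrict}. Put
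\[
\omega_V=\bigwedge_{j\neq i}\dlog (f_j|_{U_V}).
\]
By induction, $\omega_V\neq0$ if and only if $V$ meets $\bigcap_{j\neq i}N_j$.

For $j\ne i$, the function $f_j$ is a unit at the generic point of $D$. Being invariant, it satisfies $f_j|_D=p^*(f_j|_{U_V})$. Hence $\omega$ has at most a logarithmic pole along $D$, with residue
\[
\Res_D\,\omega=\pm\ord_D(f_i)\cdot p^*\omega_V.
\]
A logarithmic form is regular at the generic point of $D$ exactly when its residue vanishes. The map $p^*$ is injective on forms, since $p$ is smooth. Every component of every $N_i$ arises from some $D$, so Step 1 follows.

\medskip
In particular, $\omega\neq0$ if the $N_i$ have a common point. Assume from now on that they do not. Then $\omega$ is regular in codimension one, so it is a regular form on the smooth variety $U$.

\medskip\noindent
\textbf{Step 2:} \emph{The restriction of $\omega$ to $M$ is exact.}

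\medskip
Consider the map $f=(f_1,\dots,f_s)\colon M\to\RR^s$. It sends $M^\circ=M\setminus\bigcup_i N_i$ into the open orthant $O=(0,\infty)^s$. On $M^\circ$ we have $\omega=f^*\eta$, where $\eta=\dlog y_1\wedge\dots\wedge\dlog y_s$.

Choose smooth functions $\rho_k\colon O\to[0,1]$ with compact support that converge pointwise to $1$. Extended by zero, $\rho_k\eta$ is a smooth form of top degree on $\RR^s$, and is therefore exact. Hence
\[
f^*(\rho_k\eta)=(\rho_k\circ f)\cdot\omega|_M
\]
is an exact smooth form on $M$. The form $\omega|_M$ is smooth on the compact manifold $M$, and $M\setminus M^\circ$ has measure zero. By dominated convergence, we obtain
\[
\int_M\omega\wedge\beta=\lim_{k\to\infty}\int_Mf^*(\rho_k\eta)\wedge\beta=0
\]
for every closed form $\beta$ of complementary degree with values in the orientation bundle. Poincar\'e duality now gives Step 2.

\medskip\noindent
\textbf{Step 3:} \emph{The form $\omega$ is zero.}

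\medskip
Let $(X,\partial)$ be a compactification of $U_\CC$ as in Section \ref{sec:prelim}. A product of logarithmic derivatives of rational functions has at most a logarithmic pole at the generic point of any divisor. So $\omega$ is a section of the locally free sheaf $\Omega^s_X(\log\partial)$ away from a subset of codimension two, and hence on all of $X$. Since $U$ is $\QQ$-good, Step 2 shows that the class of $\omega$ in $\HH^s(U(\CC),\CC)$ vanishes. The injectivity of \eqref{eq:deligne} gives $\omega=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:matroid}.}\label{sec:proofmatroid}
We prove the theorem under the weaker assumption that the equivariant complexification $U$ is $\QQ$-good. We will need this version in Section \ref{sec:betti}.

\begin{proof}[Proof of Theorem \ref{thm:matroid}]
By Lemma \ref{lem:exist}, each $N_i$ has a defining function $f_i$. By Proposition \ref{prop:forms}, the intersection $\bigcap_{i\in I}N_i$ is non-empty if and only if the differentials $df_i$, for $i\in I$, are linearly independent over the function field $\RR(U)$. This proves item \ref{it:matroid}.

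Suppose that $N_1,N_2,N_3$ are pairwise disjoint. Then $df_1,df_2,df_3$ are non-zero and pairwise proportional. So the morphism $(f_1,f_2,f_3)\colon U\to\mathbb A^3_\RR$ dominates a curve. Since $U$ is normal, it factors through a morphism $h\colon U\to C$ to the normalization of that curve. Write $f_i=h^*g_i$ with $g_i\in\RR[C]$.

As $N_i$ is connected and $g_i$ has finitely many zeros, $h(N_i)$ is a single point $c_i\in C(\RR)$. The zero set of $f_i$ in $M$ is $N_i$, so $h^{-1}(c_i)\cap M=N_i$. In particular, $c_1,c_2,c_3$ are distinct. The manifold $M\setminus(N_1\cup N_2\cup N_3)$ is connected because the $N_i$ have codimension two. Hence $h(M)\setminus\{c_1,c_2,c_3\}$ is connected.

But $h(M)$ is a compact connected subset of the one-dimensional manifold $C(\RR)$ with more than one point. It is thus a closed interval or a circle, and removing three points disconnects it. This contradiction proves item \ref{it:three}.
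\end{proof}

\begin{example}
Let $d\geq4$ and let $Y$ be the complement of $k+1$ open balls with disjoint closures in $S^{d-1}$. The boundary of $Y\times D^2$ is the connected sum of $k$ copies of $S^2\times S^{d-2}$. Rotation of the disc defines a circle action on it with $k+1$ fixed components, all of codimension two. For $k\geq2$, this action has no equivariant good complexification.
\end{example}

\section{Totaro's question for toric manifolds}\label{sec:toric}

This section is devoted to Theorem \ref{thm:toric}.

\subsection{Polytopes and matroids.}
The \emph{nerve} of a simple polytope is the simplicial complex formed by the sets of facets with a common point.

\begin{lemma}\label{lem:polytope}
If the nerve of a simple polytope $P$ is the complex of independent sets of a matroid, then $P$ is combinatorially a product of simplices.
\end{lemma}

\begin{proof}
Let $n=\dim P$. The bases of the matroid correspond to the vertices of $P$, and the independent sets of size $n-1$ correspond to the edges. An edge has two vertices. So the complement of every hyperplane of the matroid has two elements, which means that all circuits of the dual matroid have size two.

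The dual matroid is therefore the direct sum of its parallel classes $I_1,\dots,I_q$. The bases of the original matroid are then obtained by omitting one element from each $I_j$. Every facet contains a vertex, so each $I_j$ has at least two elements. Hence the nerve is the join of the boundaries of the simplices with vertex sets $I_j$. This is the nerve of $\prod_j\Delta^{\#I_j-1}$.
\end{proof}

\subsection{Quotients of products of spheres.}
The following lemma is an equivariant case of Totaro's construction for biquotients \cite{Tot}. The point to check is that the quotient acquires no extra real points. As usual, these would come from twists by non-trivial classes in $\HH^1(\mathrm{Gal}(\CC/\RR),K(\CC))$; see \cite[Chapitre I, \S5]{Ser}, and \cite{AdGF} for the corresponding formula for finite quotient stacks.

\begin{lemma}\label{lem:quotient}
Let $I_1,\dots,I_q$ be a partition of $\{1,\dots,m\}$, and let $\Sigma\subset\CC^m$ be the product of the unit spheres in the spaces $\CC^{I_j}$. Let $K\subset T^m$ be a subtorus that acts freely on $\Sigma$. Then $\Sigma/K$ has a $T^m/K$-equivariant good complexification.
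\end{lemma}

\begin{proof}
Let $W$ be the product of affine quadrics defined by
\[
\sum_{i\in I_j}u_iv_i=1\qquad(j=1,\dots,q),
\]
with real structure $\sigma(u,v)=(\bar v,\bar u)$ and action $t\cdot(u,v)=(tu,t^{-1}v)$. It is a $T^m$-equivariant good complexification of $\Sigma$.

Because $K$ acts freely on $\Sigma$, the homomorphism
\begin{equation}\label{eq:free}
K\longrightarrow T^q,\qquad t\longmapsto(t_{i_1},\dots,t_{i_q})
\end{equation}
is injective for every choice of indices $i_j\in I_j$. Its complexification is then injective as well. At any point of $W(\CC)$, we can choose the $i_j$ so that $u_{i_j}\neq0$. Hence $K(\CC)$ acts freely on $W(\CC)$. It follows that $U=\Spec\RR[W]^K$ is smooth and that $W\to U$ is a $K$-torsor.

Let $w=(u,v)\in W(\CC)$ lie over a real point of $U$. Then $\sigma(w)=\gamma w$ for a unique $\gamma\in K(\CC)$. We have $\sigma(\gamma)\gamma=1$, so the coordinates of $\gamma$ are real. The element $\tau=(|\gamma_i|^{1/2})_i$ lies in $K(\CC)$, and replacing $w$ by $\tau w$ replaces $\gamma$ by $\tau^{-2}\gamma$. So we may assume that $\gamma\in K$ and that $\gamma_i=\pm1$ for all $i$. The equations of $W$ now read
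\[
\sum_{i\in I_j}\gamma_i|u_i|^2=1.
\]
Thus each $I_j$ contains an index $i_j$ with $\gamma_{i_j}=1$. The injectivity of \eqref{eq:free} forces $\gamma=1$, so $w$ is real.

We conclude that $\Sigma=W(\RR)\to U(\RR)$ is a principal $K$-bundle, and so $U(\RR)=\Sigma/K$. The inclusions $K\subset K(\CC)$ and $W(\RR)\subset W(\CC)$ are homotopy equivalences. Comparing the long exact homotopy sequences of the two bundles, we see that $U(\RR)\subset U(\CC)$ is one too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
The preimages in $M$ of the facets of $P$ are distinct characteristic submanifolds. A family of them has a common point if and only if the corresponding facets do. Since $M$ is simply connected, Theorem \ref{thm:matroid} and Lemma \ref{lem:polytope} show that \ref{it:good} implies \ref{it:product}.

The equivariant diffeomorphism type of $\mathcal Z_P$ depends only on the combinatorial type of $P$, see \cite{BoMe}. So if \ref{it:product} holds, then $\mathcal Z_P$ is a product of spheres as in Lemma \ref{lem:quotient}. That lemma gives \ref{it:good}, and O'Neill's formula gives \ref{it:curv}.

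The remaining implications are known. Under \ref{it:curv}, each two-dimensional face of $P$ becomes a nonnegatively curved polygon with geodesic sides and right angles. By Gauss--Bonnet it has at most four sides, and a simple polytope with this property is combinatorially a product of simplices \cite[\S4]{Wie}. Finally, $M$ is rationally elliptic if and only if $\mathcal Z_P$ is. By \cite{BBCG}, this happens if and only if the nerve of $P$ is a join of boundaries of simplices.
\end{proof}

\section{Betti numbers and rational homotopy}\label{sec:betti}

We now turn to Theorem \ref{thm:betti} and Corollary \ref{cor:elliptic}. Throughout, $M$ is a closed connected orientable manifold of dimension $2n>0$ with a $3$-independent action of $T$, and $M$ is the real locus of a $\QQ$-good $T$-variety. Since $\chi(M)=\#M^T>0$, Lemma \ref{lem:odd} shows that the odd Betti numbers of $M$ vanish. In particular,
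\begin{equation}\label{eq:chi}
\dim\HH^*(M,\QQ)=\#M^T.
\end{equation}

\subsection{Edges and faces.}
Let $x\in M^T$. Write $T_xM=L_1\oplus\dots\oplus L_n$, where $T$ rotates the plane $L_i$ through the weight $\alpha_i$. For a set $I$ of one or two indices, let $T_I$ be the identity component of $\bigcap_{i\in I}\ker\alpha_i$. By $3$-independence, the component of $M^{T_I}$ through $x$ has tangent space $\bigoplus_{i\in I}L_i$ at $x$. We call this component an \emph{edge} if $\#I=1$ and a \emph{face} if $\#I=2$.

Edges and faces are orientable, being fixed components of tori in an orientable manifold. So an edge is a $2$-sphere containing exactly two fixed points. Two distinct edges can meet only in fixed points, because an edge is a component of the fixed set of the connected stabilizer of any of its other points.

Let $\Gamma(M)$ be the graph with vertex set $M^T$ and with these edges. It is $n$-regular and has no loops, though it may have multiple edges. Two distinct edges at a vertex lie in a unique face, and a face contains exactly two of the edges at each of its fixed points.

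\begin{lemma}\label{lem:connected}
The graph $\Gamma(M)$ is connected.
\end{lemma}

\begin{proof}
Let $M_1\subset M$ be the union of the orbits of dimension at most one. It is a finite union of components of fixed sets of subtori of codimension one. If such a component meets an edge, then it is an edge or a fixed point. So the union of the edges is open and closed in $M_1$.

The odd Betti numbers of $M$ vanish, so the action is equivariantly formal. By the theorem of Chang and Skjelbred \cite{CS}, the rings $\HH^*_T(M,\QQ)$ and $\HH^*_T(M_1,\QQ)$ then have the same image in $\HH^*_T(M^T,\QQ)$. In degree zero, this says that all fixed points lie in one component of $M_1$.
\end{proof}

\begin{proposition}\label{prop:faces}
The edges contained in a face of $M$ form a cycle of length at most four.
\end{proposition}

\begin{proof}
Let $F$ be a face. By Lemma \ref{lem:fixed}, it satisfies the assumptions made on $M$ at the start of this section. Hence $\HH^1(F,\QQ)=0$, and $\Gamma(F)$ is connected and $2$-regular. So $\Gamma(F)$ is a cycle, with consecutive edges $E_1,\dots,E_k$.

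Each $E_i$ is a characteristic submanifold of $F$. Indeed, the two weights of $F$ at a fixed point of $E_i$ are independent, so some circle fixes $E_i$ and acts non-trivially on $F$.

Suppose that $k\geq5$. Then $E_3$ meets $E_4$, while $E_1$ meets neither of them. So the sets $\{1\}$ and $\{3,4\}$ violate the exchange axiom for independent sets. This contradicts Theorem \ref{thm:matroid}, in the version proved in Section \ref{sec:proofmatroid}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:betti} and its corollary.}
We count the vertices of $\Gamma(M)$ by the method that Mulder \cite{Mul} used for graphs resembling the $n$-cube.

\begin{proof}[Proof of Theorem \ref{thm:betti}]
Fix a vertex of $\Gamma(M)$, and let $V_k$ be the set of vertices at distance $k$ from it. Call an edge at $v\in V_k$ \emph{descending} if its other end lies in $V_{k-1}$. We claim that every $v\in V_k$ has at least $k$ descending edges.

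This is clear for $k\leq1$. Let $k\geq2$, and let $E$ be a descending edge from $v$ to a vertex $u$. By induction, there are distinct descending edges $E_1,\dots,E_{k-1}$ at $u$. Let $F_j$ be the face containing $E$ and $E_j$. It contains $v\in V_k$ and a vertex $w_j\in V_{k-2}$, and these two vertices are distinct and not adjacent. By Proposition \ref{prop:faces}, the cycle $\Gamma(F_j)$ has length four, and its fourth vertex is adjacent to both $v$ and $w_j$. So the second edge $E'_j$ of $F_j$ at $v$ is descending. The faces $F_j$ are distinct, and $F_j$ is determined by $E$ and $E_j'$. Hence $E,E'_1,\dots,E'_{k-1}$ are distinct, which proves the claim.

By the claim, a vertex of $V_{k-1}$ has at most $n-k+1$ edges leading to $V_k$. Counting the edges between $V_{k-1}$ and $V_k$ gives
\[
k\cdot\#V_k\leq(n-k+1)\cdot\#V_{k-1}.
\]
Therefore $\#V_k\leq\binom nk$ for all $k$. By Lemma \ref{lem:connected}, we get $\#M^T\leq2^n$, and we conclude by \eqref{eq:chi}.
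\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
The $n$ weights at a fixed point of a torus manifold are linearly independent, so the results of this section apply to $M$. Since its homology is torsion-free, its integral cohomology vanishes in odd degrees.

For such a torus manifold, Masuda and Panov \cite{MP} prove the following. The action is locally standard and all faces of the orbit space $Q=M/T$ are acyclic. Moreover, $\HH^*(M,\QQ)$ is the quotient of the rational face ring of $Q$ by a regular sequence of $n$ elements of degree two.

By Proposition \ref{prop:faces}, each two-dimensional face of $Q$ has at most four vertices. Wiemeler \cite[\S4]{Wie} shows that an orbit space with acyclic faces and this property has the face poset of a product whose factors are simplices $\Delta^k$ and orbit spaces $S^{2k}/T^k$. The face rings of these factors are
\[
\QQ[x_0,\dots,x_k]/(x_0\cdots x_k)\qquad\text{and}\qquad
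\QQ[x_1,\dots,x_k,y]/\bigl(y(y-x_1\cdots x_k)\bigr),
\]
where $\deg x_i=2$ and $\deg y=2k$. The face ring of a product is the tensor product of the face rings. Hence $\HH^*(M,\QQ)$ is the quotient of a polynomial ring on generators of even degree by a regular sequence. The Koszul complex of this sequence is a finitely generated Sullivan model of the simply connected manifold $M$. So $M$ is rationally elliptic.

Finally, a simply connected rationally elliptic torus manifold without odd integral cohomology is homeomorphic to the quotient of a product of spheres by a free linear torus action \cite[Theorem 1.1]{Wie}. Such a quotient is nonnegatively curved by O'Neill's formula.
\end{proof}

\end{document}
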